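\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZA}{\mathcal{Z}_{\rm Andean}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}

\numberwithin{equation}{section}

\begin{document}

\title[On the regularity of binomial $D$--modules]
{A short proof of the regularity criterion for binomial $D$--modules}
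\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez-Fern\'andez and
Castro-Jim\'enez that decides the regularity of a holonomic binomial
$D$--module $M_A(I,\beta)$ from the primary components of $I$. We show
that regularity forces a polynomial relation on the operator
$\sum_jx_j\partial_j$, and we test this relation on a monomial. The
converse comes from an Euler integral. Apart from general facts on
$D$--modules, the argument is self-contained, also in the hypergeometric
case. It applies to every $A$--graded ideal $I$, binomial or not.
\end{abstract}

\maketitle

\section{Introduction}

The binomial $D$--modules of A. Dickenstein, L.F. Matusevich and E. Miller
\cite{DMM} are obtained from the GKZ hypergeometric systems \cite{GZK} by
allowing any multigraded binomial ideal in place of the toric one.

Let $D$ be the Weyl algebra over $\C$ in $x_1,\ldots,x_n$,
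$\partial_1,\ldots,\partial_n$ and let $R=\C[\partial]$. We fix
$\beta\in\C^d$ and a matrix $A=(a_{ij})\in\Z^{d\times n}$ whose columns
$a_1,\ldots,a_n$ generate $\Z^d$ and lie in an open half-space. The rule
$\deg x_j=a_j=-\deg\partial_j$ defines the $A$--grading of $D$ and $R$.
With $E_i=\sum_ja_{ij}x_j\partial_j$, an $A$--graded ideal $I\subseteq R$
determines
$$H_A(I,\beta)=DI+\sum_{i=1}^dD(E_i-\beta_i),\qquad
M_A(I,\beta)=D/H_A(I,\beta).$$

When $I$ is the toric ideal of $A$, this module is regular exactly when $I$
is homogeneous for the standard grading. Sufficiency is due to R. Hotta
\cite[Ch. II, 6.2]{Hotta}. Necessity was proved by M. Schulze and
U. Walther by means of slopes \cite[Corollary 3.16]{SW}, and again in
\cite{DMaM} by means of Nilsson series. For binomial $I$,
M.-C. Fern\'andez-Fern\'andez and F.-J. Castro-Jim\'enez
\cite[Theorem 3.7]{FC} showed that a holonomic $M_A(I,\beta)$ is regular
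if and only if the primary components $C$ of $I$ with
$-\beta\in\qdeg(R/C)$ have homogeneous radicals.

Their proof reduces the statement to the theorems of Hotta and
Schulze--Walther. The reduction is an induction along toral filtrations,
and it rests on binomial primary decomposition and on the theory of toral
and Andean modules of \cite{DMM}. Later papers such as \cite{BMW,Hsiao}
quote the result, and we know of no other proof.

We prove it here as Theorem \ref{regularity}, using none of these tools.
The main simplification comes from an intermediate condition:
$$H_A(I,\beta)\mbox{ contains a nonzero polynomial in }
\theta:=x_1\partial_1+\cdots+x_n\partial_n.$$
A regular system satisfies it, because the symbol of $\theta$ vanishes on
the characteristic variety. Applying the polynomial to a monomial with
complex exponents then gives the homogeneity of the relevant primes. This
works directly with a primary component, so it replaces both the slopes
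and the induction. For the converse, we map an Euler integral to the
module. The only nonelementary inputs are the general properties
(R1)--(R3) of regular holonomic modules recalled in Section \ref{prelim}.

Several ingredients have earlier sources. Proposition \ref{reduction} is
\cite[Proposition 3.2]{FC}, with a direct proof of the underlying vanishing
statement (compare \cite[Proposition 5.3]{MMW}). Lemma \ref{symbol} follows
the usual proof of holonomicity for GKZ systems \cite{GZK,Ado}. The
monomials in Lemma \ref{monomial} are Fourier transforms of the terms of a
$\Gamma$--series \cite{GZK}. Lemma \ref{integral} adapts the integral
representations of \cite{GKZ90}, whose $D$--module versions appear in
\cite{SW09,Rei}. The link between regularity and local finiteness of
$\theta$ is familiar from the theory of the Fourier transform
\cite{Bry,IT}.

Section \ref{main} contains the proof. The hypothesis of the theorem has
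two forms, whose equivalence is taken in \cite{FC} from
\cite[Theorem 6.3]{DMM}. In Section \ref{holonomic} we prove this
equivalence as well.

\section{Preliminaries on Euler--Koszul homology, toral primes and
regularity}\label{prelim}

For $J\subseteq\{1,\ldots,n\}$, let $A_J$ be the submatrix with columns in
$J$ and $\partial_J=\prod_{j\in J}\partial_j$. We view $\C^J$ inside
$\C^n$, so that $(\C^*)^J$ is the set of points with support $J$. For
$v\in\C^n$ we put $|v|=v_1+\cdots+v_n$. We say that $J$ is
\emph{homogeneous} if $|v|=0$ for all $v\in\C^J$ with $Av=0$. It suffices
to check this for $v\in\Z^J$.

\medskip
\noindent\emph{Euler--Koszul homology} \cite{MMW}.

Let $V$ be an $A$--graded $R$--module. Its set of quasidegrees $\qdeg(V)$
is the Zariski closure in $\C^d$ of $\{\alpha:V_\alpha\neq0\}$. The module
$D\otimes_RV$ has commuting $D$--linear endomorphisms
$\varepsilon_1,\ldots,\varepsilon_d$, given in degree $\alpha$ by left
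multiplication by $E_i-\beta_i-\alpha_i$. Their Koszul homology is denoted
by $\HH_i(E-\beta,V)$. In particular $\HH_0(E-\beta,R/I)=M_A(I,\beta)$.
Since $D$ is free over $R$, short exact sequences of graded modules give
long exact sequences in homology. Since the $\varepsilon_i$ act as zero on
their Koszul homology, $E$ acts as $\beta+\alpha$ on its part of degree
$\alpha$.

For an ideal $\mathfrak a\subseteq R$, we call a module
\emph{$\mathfrak a$--torsion} if each of its elements is killed by a power
of $\mathfrak a$. The inclusion
$\mathfrak a^{|u|+1}x^u\subseteq D\mathfrak a$ shows that $D/D\mathfrak a$
is $\mathfrak a$--torsion.

\medskip
\noindent\emph{Toral primes and primary components.}

For an $A$--graded prime $\pp$ let $J=J(\pp)=\{j:\partial_j\notin\pp\}$.
As in \cite{DMM}, $\pp$ is \emph{toral} if $\dim R/\pp=\rank A_J$, and
\emph{Andean} otherwise.

The torus $T=(\C^*)^d$ acts on $\C^n$ by $t\cdot\eta=(t^{a_j}\eta_j)_j$. If
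$\eta\in(\C^*)^J$, its orbit is closed in $(\C^*)^J$ and has dimension
$\rank A_J$. The ideal $\pp_\eta\subseteq R$ of this orbit is a rescaled
toric ideal, generated by
\begin{equation}\label{generators}
\partial_j\quad(j\notin J),\qquad
\eta^{u_-}\partial^{u_+}-\eta^{u_+}\partial^{u_-}\quad
(u=u_+-u_-\in\Z^J,\ Au=0).
\end{equation}
So $\pp_\eta$ is homogeneous for the standard grading if and only if $J$ is
homogeneous. For any $A$--graded prime $\pp$ with $J(\pp)=J$, the
irreducible variety $\cV(\pp)\cap(\C^*)^J$ is a union of orbits and is
dense in the zero set $\cV(\pp)$. Hence $\pp$ is toral if and only if these
orbits are finite in number, if and only if $\pp=\pp_\eta$ for some $\eta$.

\begin{remark}\label{above}
An $A$--graded prime $\qq$ containing a homogeneous toral prime $\pp_\eta$
is homogeneous and toral. Indeed, $J(\qq)\subseteq J(\pp_\eta)$ is
homogeneous. If $\eta'$ is the projection of $\eta$ to $\C^{J(\qq)}$, then
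$\qq\supseteq\pp_{\eta'}$ by (\ref{generators}), and
$\dim R/\qq\geq\rank A_{J(\qq)}$ forces equality.
\end{remark}

Let $C$ be an $A$--graded $\pp$--primary ideal and $J=J(\pp)$. Modulo $C$,
the variables indexed by $J$ are nonzerodivisors and the others are
nilpotent. Thus $\{u:\partial^u\notin C\}$ is a finite union of translates
of $\N^J$, and
\begin{equation}\label{qdeg}
-\beta\in\qdeg(R/C)\iff
\beta\in Au+\C A_J\ \mbox{ for some $u\in\N^n$ with }\partial^u\notin C.
\end{equation}

\begin{definition}
Fix an irredundant decomposition of $I$ into $A$--graded primary ideals
(for binomial $I$, one may take the binomial decomposition used in
\cite{FC}). A component $C$ and its radical are called \emph{active}, as in
\cite{Hsiao}, if $-\beta\in\qdeg(R/C)$. The \emph{Andean arrangement}
$\ZA(I)$ is the union of the sets $\qdeg(R/C)$ over the components with
Andean radical.
\end{definition}

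Thus $-\beta\notin\ZA(I)$ means that all active primes are toral.

\medskip
\noindent\emph{Regular holonomic modules.}

Regularity is meant in the algebraic sense, which includes regularity at
infinity. We use three standard facts.
\begin{enumerate}
\item[(R1)] Holonomic modules have finite length. Subquotients and
extensions of regular holonomic modules are regular holonomic
\cite[\S3.1, \S6.1]{HTT}.
\item[(R2)] The cohomology modules of direct and inverse images of a
regular holonomic module, under a morphism of smooth algebraic varieties,
are regular holonomic. Tensoring with a regular connection also preserves
regular holonomicity \cite[Theorems 6.1.5 and 6.1.6]{HTT}.
\item[(R3)] If $M$ is regular holonomic, its analytification has locally a
good filtration whose graded module is killed by the ideal of the
characteristic variety $\Ch(M)$ \cite[Corollary 5.1.11]{KK}. This is the
definition of analytic regularity in \cite[Ch. 5]{Kas}; see
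\cite[\S6.1]{HTT} for its relation to the algebraic notion.
\end{enumerate}

\section{Proof of the regularity criterion}\label{main}

Let $I$ be an $A$--graded ideal and let $I_\beta$ be the intersection of
its active components ($I_\beta=R$ if there are none). We first discard the
other components.

\begin{proposition}\label{reduction}
For all $i$ we have $\HH_i(E-\beta,R/I)\simeq\HH_i(E-\beta,R/I_\beta)$.
\end{proposition}

\begin{proof}
The module $V=I_\beta/I$ embeds in the sum of the $R/C$ with $C$ not
active. So some polynomial $f$ vanishes on $\qdeg(V)$ but not at $-\beta$.
For $v\in V_\alpha$ put $g(w)=f(\alpha-Aw)$. Newton's interpolation formula
gives
$$f(-\beta-\varepsilon)(1\otimes v)
=g(x_1\partial_1,\ldots,x_n\partial_n)\otimes v
=\sum_{u\in\N^n}\frac{(\Delta^ug)(0)}{u!}\,x^u\otimes\partial^uv,$$
where the finite difference $(\Delta^ug)(0)$ is a linear combination of the
values $g(w)$ with $0\leq w\leq u$. If $\partial^uv\neq0$, then each such
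$\partial^wv$ is a nonzero element of degree $\alpha-Aw$, so $g(w)=0$.
Hence $f(-\beta-\varepsilon)$ kills $D\otimes_RV$. It acts on
$\HH_i(E-\beta,V)$ as the nonzero scalar $f(-\beta)$, so this homology
vanishes, and the long exact sequence gives the result.
\end{proof}

The next two lemmas serve to prove that homogeneity is necessary.

\begin{lemma}\label{symbol}
If all active primes are toral, then $M=M_A(I,\beta)$ is holonomic and the
symbol $\sum_jx_j\xi_j$ of $\theta$ vanishes on $\Ch(M)$.
\end{lemma}

\begin{proof}
We have $M\simeq M_A(I_\beta,\beta)$. Let $(x,\xi)\in\Ch(M)$ and let $\tau$
be the support of $\xi$. A power of the product of the active primes lies
in $I_\beta$, and symbols are multiplicative. So there is an active prime
$\pp_\eta$ all of whose symbols vanish at $\xi$. In particular
$\tau\subseteq J(\pp_\eta)$. For $u\in\Z^\tau$ with $Au=0$, the symbol of
the binomial in (\ref{generators}) cannot be a monomial, since it vanishes
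at $\xi$. Hence $|u|=0$ and $\xi^u=\eta^u$. So $\tau$ is homogeneous, and
the equations
\begin{equation}\label{euler}
\textstyle\sum_{j\in\tau}a_j\,x_j\xi_j=0
\end{equation}
given by the symbols of the $E_i-\beta_i$ imply $\sum_jx_j\xi_j=0$.

For each of the finitely many pairs $(\pp_\eta,\tau)$, the equations
$\xi^u=\eta^u$ confine $\xi$ to a set of dimension $\rank A_\tau$, and
(\ref{euler}) imposes $\rank A_\tau$ independent linear conditions on $x$.
Thus $\dim\Ch(M)\leq n$.
\end{proof}

\begin{lemma}\label{monomial}
Let $C$ be an $A$--graded $\pp$--primary ideal with $-\beta\in\qdeg(R/C)$,
and let $J=J(\pp)$.
\begin{enumerate}
\item[a)] If $H_A(C,\beta)$ contains a nonzero polynomial $b(\theta)$, then
$J$ is homogeneous.
\item[b)] $H_A(C,\beta)$ contains no power of $\partial_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ as in (\ref{qdeg}) and any $v\in\C^J$ with $A(u+v)=\beta$. The
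space $W=\xi^v\,\C[\xi][\xi_j^{-1}:j\in J]$ is a right $D$--module under
$$g\cdot\partial_j=\xi_jg,\qquad g\cdot x_j=\partial g/\partial\xi_j.$$
Its monomials satisfy $\xi^w\cdot\theta=|w|\,\xi^w$ and
$\xi^w\cdot E_i=(Aw)_i\,\xi^w$. We claim that
\begin{equation}\label{claim}
\xi^{u+v}\notin W\cdot H_A(C,\beta)=W\cdot C+\sum_iW\cdot(E_i-\beta_i).
\end{equation}
Grade $W$ by giving $\xi^w$ the weight $Aw$. The subspace $W\cdot C$ is
graded, and the elements of $W\cdot(E_i-\beta_i)$ have no component of
weight $\beta$. If (\ref{claim}) failed, we would therefore have
$\xi^{u+v}\in W\cdot C$, that is, $\partial_J^k\partial^u\in C$ for some
$k$. This is impossible, as $\partial^u\notin C$ and
$\partial_J\notin\pp$.

Since $\xi^{u+v}\cdot b(\theta)=b(|u+v|)\,\xi^{u+v}$, (\ref{claim}) gives
$b(|u+v|)=0$. We may add to $v$ any multiple of a vector $v'\in\C^J$ with
$Av'=0$. As $b$ has finitely many roots, $|v'|=0$. This proves a). Part b)
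follows from (\ref{claim}) because $W\cdot\partial_J=W$.
\end{proof}

For sufficiency we use an algebraic form of the Euler integral
$\int f(x,y)^{c_0}y^{-c}\,dy/y$.

\begin{lemma}\label{integral}
Let $\pp$ be a homogeneous toral prime and $J=J(\pp)$. Let $m$ be an
element of a $D$--module that is killed by $\pp$ and is an eigenvector of
every $E_i$. If $\partial_J$ acts injectively on $Dm$, then $Dm$ is regular
holonomic.
\end{lemma}

\begin{proof}
If $J=\emptyset$, then $Dm$ is a quotient of $\C[x]$. Otherwise write
$\pp=\pp_\eta$. By homogeneity, $\Z A_J$ has a basis in which
$a_j=(1,a'_j)\in\Z\times\Z^r$ for $j\in J$. Then
$$(R/\pp)[\partial_J^{-1}]=\C[s^{\pm1},y_1^{\pm1},\ldots,y_r^{\pm1}],
\qquad\partial_j=\eta_j\,s\,y^{a'_j}\quad(j\in J).$$
As $\partial_J$ is locally ad-nilpotent on $D$, the localization
$N=(Dm)[\partial_J^{-1}]$ is a $D$--module. It contains $Dm$ and the
elements $m_{k,l}=s^ky^lm$. These are killed by $\partial_j$ for
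$j\notin J$, so on them the operators $E'_0=\sum_{j\in J}x_j\partial_j$ and
$E'_i=\sum_{j\in J}a'_{ij}x_j\partial_j$ agree with fixed linear
combinations of $E_1,\ldots,E_d$. Hence, for some $c_0,\ldots,c_r\in\C$,
$$E'_0m_{k,l}=(c_0-k)m_{k,l},\qquad
E'_im_{k,l}=(c_i-l_i)m_{k,l}\quad(1\leq i\leq r).$$

Consider the function $f=\sum_{j\in J}\eta_jx_jy^{a'_j}$ on
$\C^n\times(\C^*)^r$ and the regular holonomic module
$K=D_\C/D_\C(z\partial_z-c_0)$ on the line. Let $L$ be $f^*K$ tensored with
the regular connection defined by $y_1^{-c_1}\cdots y_r^{-c_r}$. By (R2),
$L$ is regular holonomic, and so is its zeroth direct image on $\C^n$,
$$G=L\Big/\sum_{i=1}^ry_i\partial_{y_i}L.$$
Over $\C[x,y^{\pm1}]$, the module $L$ is presented by the generators
$e_k=1\otimes\partial_z^k$, $k\geq0$, and the relations
$fe_{k+1}=(c_0-k)e_k$. The derivations act by
$$\partial_je_k=\frac{\partial f}{\partial x_j}\,e_{k+1},\qquad
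y_i\partial_{y_i}e_k=y_i\frac{\partial f}{\partial y_i}\,e_{k+1}-c_ie_k.$$

Define a $\C[x]$--linear map $\psi:L\to N$ by $\psi(y^le_k)=m_{k,l}$. It
respects the relations, since $fy^le_{k+1}$ is sent to
$E'_0m_{k,l}=(c_0-k)m_{k,l}$. It is $D$--linear, since $\partial_j(y^le_k)$
is sent to $\partial_jm_{k,l}$. Finally,
$$\psi\big(y_i\partial_{y_i}(y^le_k)\big)=(l_i+E'_i-c_i)\,m_{k,l}=0,$$
so $\psi$ factors through $G$. Its image contains $m=\psi(e_0)$. Thus $Dm$
is a subquotient of $G$, and (R1) applies.
\end{proof}

For binomial $I$, the equivalence of i), ii) and iii) below is
\cite[Theorem 3.7]{FC}.

\begin{theorem}\label{regularity}
Let $I\subseteq R$ be any $A$--graded ideal. Assume that
$-\beta\notin\ZA(I)$ or, what is the same by Proposition \ref{andean}, that
$M_A(I,\beta)$ is holonomic. Then the following are equivalent:
\begin{enumerate}
\item[i)] Every $\HH_i(E-\beta,R/I)$ is regular holonomic.
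\item[ii)] $M_A(I,\beta)$ is regular holonomic.
\item[iii)] Every toral associated prime of $I$ whose primary component $C$
satisfies $-\beta\in\qdeg(R/C)$ is homogeneous.
\item[iv)] $H_A(I,\beta)$ contains a nonzero polynomial in $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By assumption all active primes are toral. Condition ii) is the case $i=0$
of i).

Let us prove ii) $\Rightarrow$ iv). Let $M=M_A(I,\beta)$, let $m$ be the
class of $1$, and let $\OO=\C\{x\}$. By (R3) and Lemma \ref{symbol},
$\OO\otimes_{\C[x]}M$ has a good filtration $F$ whose graded module is
killed by the symbol of $\theta$. This means that
$\theta F_k\subseteq F_k$ for all $k$. So all the $\theta^im$ lie in one
finitely generated $\OO$--module. Put $N_r=\sum_{i<r}\C[x]\theta^im$. As
$\OO$ is Noetherian and flat over $\C[x]$, we get
$\OO\otimes_{\C[x]}(N_{r+1}/N_r)=0$ for some $r$. The annihilator of the
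cyclic module $N_{r+1}/N_r$ then contains a polynomial that does not vanish
at the origin. Hence
$$\sum_{i=0}^rp_i(x)\,\theta^im=0,\qquad p_i\in\C[x],\quad p_r(0)\neq0.$$
Now $M$ is $A$--graded and each $\theta^im$ has degree $0$. Since the $a_j$
lie in an open half-space, the part of degree $0$ of $p_i$ is $p_i(0)$.
Therefore $\sum_ip_i(0)\theta^i\in H_A(I,\beta)$.

The implication iv) $\Rightarrow$ iii) is Lemma \ref{monomial} a), since
$H_A(I,\beta)\subseteq H_A(C,\beta)$ for every component $C$.

Let us prove iii) $\Rightarrow$ i). By Proposition \ref{reduction} we may
work with $H=\HH_i(E-\beta,R/I_\beta)$. This is a subquotient of a finite
sum of copies of $D/DI_\beta$, so it is Noetherian and $I_\beta$--torsion.
Let $H'$ be a maximal regular holonomic submodule, and suppose that
$N=H/H'\neq0$. The graded pieces of $H$ are the joint eigenspaces of $E$,
so $N$ is graded in the same way. Choose a maximal element $\qq$ among the
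associated primes of the $R$--module $N$. Like any associated prime of a
graded module, $\qq$ is $A$--graded and is the annihilator of some
$m\in N_\alpha$. It contains $I_\beta$, hence an active prime, so it is
homogeneous and toral by Remark \ref{above}. The module $Dm$ is
$\qq$--torsion, so by maximality $\qq$ is its only associated prime. Thus
$\partial_{J(\qq)}$ acts injectively on $Dm$. By Lemma \ref{integral}, $Dm$
is a nonzero regular holonomic submodule of $H/H'$. By (R1) this
contradicts the choice of $H'$.
\end{proof}

\begin{remark}
The proof of ii) $\Rightarrow$ iv) uses only the analytic germ of
$M_A(I,\beta)$ at the origin. So when iii) fails, this germ is already
irregular, and the theorem holds equally for regularity in the analytic
sense. Taking for $I$ the toric ideal of $A$, we recover Hotta's theorem
and its converse for every $\beta$.
\end{remark}

\begin{example}
In \cite[Example 3.11]{FC} one has $A=(1\;1\;2\;3)$ and
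$I=\langle\partial_1-\partial_2,\partial_3^4,\partial_4^3,
\partial_3^3-\partial_4^2\rangle$. The polynomial in iv) can be written
down. We have $\theta=E_1-x_3\partial_3-2x_4\partial_4$, and $DI$ contains
$x_3^4\partial_3^4$ and $x_4^3\partial_4^3$. Hence it contains every
polynomial in $x_3\partial_3,x_4\partial_4$ that vanishes on
$\{0,1,2,3\}\times\{0,1,2\}$. It follows that
$\prod_{k=0}^7(\theta-\beta+k)\in H_A(I,\beta)$. So the system is regular
for all $\beta$, although $I$ is not homogeneous.
\end{example}

\section{On the holonomicity hypothesis}\label{holonomic}

For binomial ideals the following result is part of
\cite[Theorem 6.3]{DMM}. Its proof does not use Theorem \ref{regularity}.

\begin{proposition}\label{andean}
For any $A$--graded ideal $I$, the module $M=M_A(I,\beta)$ is holonomic if
and only if $-\beta\notin\ZA(I)$.
\end{proposition}

\begin{proof}
Sufficiency is in Lemma \ref{symbol}. Conversely, assume that $M$ is
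holonomic. Let $C$ be an active component with radical $\pp$, let
$J=J(\pp)$, and take $u$ as in (\ref{qdeg}). We must show that
$\cV(\pp)\cap(\C^*)^J$ contains only finitely many orbits.

Let $\qq\supseteq\pp$ be the ideal of one of these orbits, and put
$C_k=R\cap(C+\qq^k)R_\qq$. This is the isolated $\qq$--primary component of
a graded ideal, so it is $A$--graded. Since $C=R\cap CR_\qq$, Krull's
intersection theorem gives a $k$ with $\partial^u\notin C_k$. Then
$-\beta\in\qdeg(R/C_k)$ by (\ref{qdeg}). The quotient $M_A(C_k,\beta)$ of
$M$ is $\qq$--torsion, and by Lemma \ref{monomial} b) it is not
$\langle\partial_J\rangle$--torsion. Hence $M$ has a composition factor
$L_\qq$ with the same two properties.

If $\qq$ and $\qq'$ come from different orbits, then $\qq+\qq'$ contains a
power of $\partial_J$ by the Nullstellensatz. So $L_\qq$ and $L_{\qq'}$ are
not isomorphic. As $M$ has finite length, the number of orbits is finite.
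\end{proof}

\end{document}
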